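# A short proof of Modoi's representability theorem for huge abelian categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modoi's theorem says that on certain abelian categories, which need not be well-powered, every exact contravariant functor sending coproducts to products is representable. We construct the representing object as the colimit of a single chain. The proof uses no adjoint functor theorem and no cardinality estimate, and it works under weaker hypotheses.

## 1. Statement and background

Categories are locally small, subcategories are full and closed under isomorphism, and colimits are indexed by small categories. The letters $\kappa,\lambda,\mu$ denote infinite regular cardinals. A *$\kappa$-coproduct* has fewer than $\kappa$ terms. The *copower* $U^{(I)}$ is the coproduct of copies of $U$ indexed by a set $I$.

Following [M], a category $\mathcal A$ is *quasi-locally presentable* if it is the union of an increasing chain of subcategories $\mathcal A_\lambda$, indexed by all regular cardinals, such that:

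- each $\mathcal A_\lambda$ is locally $\lambda$-presentable;
- each inclusion $\mathcal A_\lambda\to\mathcal A$ preserves colimits, and so does its right adjoint $R_\lambda$.

Write $\mathcal A_\lambda^\lambda$ for the $\lambda$-presentable objects of $\mathcal A_\lambda$.

Call a subcategory of an abelian category *$\kappa$-closed* if it is closed under kernels, cokernels, extensions and $\kappa$-coproducts. A quasi-locally presentable abelian category $\mathcal A$ is *weakly $\kappa$-generated* if its only $\kappa$-closed subcategory containing $\mathcal A_\kappa$ is $\mathcal A$ itself.

**Theorem 1** (Modoi [M, Theorem 1.6]). *Let $\mathcal A$ be a weakly $\kappa$-generated, quasi-locally presentable abelian category. Suppose that for every $\lambda\ge\kappa$, each object of $\mathcal A_\lambda^\lambda$ embeds in an object of $\mathcal A_\lambda^\lambda$ that is injective in $\mathcal A$. Then every exact functor $F:\mathcal A^{\mathrm{op}}\to\mathrm{Ab}$ sending coproducts to products is representable, necessarily by an injective object.*

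We prove the following more general statement, in which presentability plays no role.

**Theorem 2.** *Let $\mathcal A$ be an abelian category with coproducts and enough injectives. Suppose there are an object $U$ and a regular cardinal $\kappa$ such that the only $\kappa$-closed subcategory containing all copowers of $U$ is $\mathcal A$. Then every exact functor $F:\mathcal A^{\mathrm{op}}\to\mathrm{Ab}$ sending coproducts to products is representable.*

### Previous work

The only earlier argument for Theorem 1 that I know is the one in [M], which adapts Franke's method [F]. It has five stages:

1. Represent $F$ on each $\mathcal A_\lambda$ by the special adjoint functor theorem.
2. Choose $\lambda$ by a cardinality estimate, and compare $F|_{\mathcal A_\kappa}$ with a colimit over the category of elements $\mathcal A_\lambda^\lambda/F$.
3. Show that the injectives are cofinal in that category.
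4. Extend the comparison to $\mathcal A$ by weak generation.
5. Apply the general adjoint functor theorem.

For triangulated categories, Krause [K2] gave a short proof of Brown representability in the perfectly generated case, and [N2, M2] give proofs by solution sets. Lin and Zhu [LZ] recently used Brown-type constructions in abelian categories with a projective generator and in locally finitely presented Grothendieck categories. Those categories are well-powered, so their results do not cover Theorem 1.

### What is new

One chain of length $\kappa$ replaces stages 1–3, and a short computation replaces stage 5. Stage 4 is kept from [M]. The chain is a transfinite version of Brown's construction, which adds generators and then kills relations [B, H]. We insert an embedding into an injective at each successor step.

Such constructions usually need $U$ to be small, so that $\operatorname{Hom}(U,-)$ commutes with the colimit of the chain. Step 3 below shows that no such assumption is needed here.

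Sections 2 and 3 contain the whole proof. Section 4 recovers the application in [M] to triangulated categories. Section 5 shows that the lemma behind stage 2 is false as stated, so the new proof also closes a gap.

## 2. Proof of Theorem 2

For $x\in F(X)$ and $f:A\to X$, write $xf=F(f)(x)\in F(A)$. Every colimit is the cokernel of a map between coproducts. Hence $\mathcal A$ is cocomplete and $F$ sends colimits to limits.

**Step 1: the chain.** We construct a chain $(X_\alpha)_{\alpha\le\kappa}$ in $\mathcal A$, with elements $x_\alpha\in F(X_\alpha)$ compatible with the transition maps.

- Let $X_0=U^{(F(U))}$. Let $x_0\in F(X_0)=\prod_{a\in F(U)}F(U)$ be the element whose $a$-th component is $a$.
- Given $(X_\alpha,x_\alpha)$, put $N_\alpha=\{u:U\to X_\alpha\mid x_\alpha u=0\}$. Embed the cokernel of the evaluation map $U^{(N_\alpha)}\to X_\alpha$ in an injective object $X_{\alpha+1}$. The sequence
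$$U^{(N_\alpha)}\longrightarrow X_\alpha\longrightarrow X_{\alpha+1}$$
is exact, and $x_\alpha$ restricts to zero on $U^{(N_\alpha)}$. Since $F$ is exact, $x_\alpha$ is the restriction of some $x_{\alpha+1}\in F(X_{\alpha+1})$.
- At a limit ordinal $\beta$, put $X_\beta=\operatorname{colim}_{\alpha<\beta}X_\alpha$ and $x_\beta=(x_\alpha)_{\alpha<\beta}\in\lim_{\alpha<\beta}F(X_\alpha)=F(X_\beta)$.

Define a functor $G$ and a natural transformation $\varphi:G\to F$ by
$$G(A)=\operatorname*{colim}_{\alpha<\kappa}\mathcal A(A,X_\alpha),\qquad \varphi_A[f:A\to X_\alpha]=x_\alpha f .$$

**Step 2: $\varphi$ is an isomorphism.** First let $A=U^{(I)}$.

An element $(a_i)\in F(A)=F(U)^I$ equals $x_0f$, where $f:A\to X_0$ maps the $i$-th summand identically to the $a_i$-th summand. So $\varphi_A$ is surjective.

If $f:A\to X_\alpha$ satisfies $x_\alpha f=0$, then every component of $f$ lies in $N_\alpha$. Thus $f$ becomes zero in $X_{\alpha+1}$. So $\varphi_A$ is injective.

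The functor $G$ is exact, being a filtered colimit of the exact functors $\mathcal A(-,X_{\alpha+1})$. It sends $\kappa$-coproducts to products, because any family of fewer than $\kappa$ ordinals below $\kappa$ is bounded below $\kappa$. The functor $F$ has both properties too. By these facts and the five lemma, the objects $A$ for which $\varphi_A$ is bijective form a $\kappa$-closed subcategory. It contains all copowers of $U$, so it is $\mathcal A$.

**Step 3: $X_\kappa$ represents $F$.** Let $t_\alpha:X_\alpha\to X_\kappa$ be the colimit maps. Composing $\varphi^{-1}$ with the canonical map $G\to\mathcal A(-,X_\kappa)$ gives a natural transformation
$$\sigma:F\to\mathcal A(-,X_\kappa),\qquad \sigma(x_\alpha f)=t_\alpha f .$$
Since $x_\kappa t_\alpha=x_\alpha$, we have $x_\kappa\sigma(a)=a$ for every $a\in F(A)$. By naturality,
$$\sigma(x_\kappa)\,t_\alpha=\sigma(x_\alpha)=t_\alpha\qquad(\alpha<\kappa),$$
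so $\sigma(x_\kappa)$ is the identity of the colimit $X_\kappa$. Hence $\sigma(x_\kappa g)=\sigma(x_\kappa)g=g$ for every $g:A\to X_\kappa$. Thus $\sigma$ is an isomorphism, with inverse $g\mapsto x_\kappa g$. ∎

(The ordinary axiom of choice suffices in Step 1. If each choice is restricted to candidates of least rank, the possible partial chains form a set.)

## 3. Proof of Theorem 1

We check the three hypotheses of Theorem 2. Besides the definitions, we use one textbook fact: each object of a locally presentable category is $\lambda$-presentable for all sufficiently large $\lambda$. It holds because a colimit of $\lambda$-presentable objects over a diagram with fewer than $\lambda$ morphisms is $\lambda$-presentable [AR, Proposition 1.16].

*Coproducts.* Any set of objects lies in some $\mathcal A_\lambda$. Its coproduct there is also a coproduct in $\mathcal A$.

*Enough injectives.* Let $X\in\mathcal A_\mu$, and choose $\lambda\ge\kappa,\mu$ such that $X$ is $\lambda$-presentable in $\mathcal A_\mu$. We have $\mathcal A_\lambda(X,Y)\cong\mathcal A_\mu(X,R_\mu Y)$, naturally in $Y\in\mathcal A_\lambda$, and $R_\mu|_{\mathcal A_\lambda}$ preserves colimits. So $X\in\mathcal A_\lambda^\lambda$, and $X$ embeds in an injective by hypothesis.

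*Generation.* Choose a set $\mathcal S\subseteq\mathcal A_\kappa$ such that every object of $\mathcal A_\kappa$ is a colimit of objects of $\mathcal S$, and put $U=\coprod_{S\in\mathcal S}S$. A coproduct of objects of $\mathcal S$ is a summand of a copower of $U$, hence the cokernel of an endomorphism of that copower. Every object of $\mathcal A_\kappa$ is the cokernel of a map between two such coproducts. So a $\kappa$-closed subcategory containing all copowers of $U$ contains $\mathcal A_\kappa$, and therefore equals $\mathcal A$.

Theorem 2 now applies. The representing object is injective because $F$ is exact. ∎

## 4. The application to triangulated categories

Let $\mathcal T$ be a triangulated category with coproducts. Let $\mathrm A(\mathcal T)$ be its category of finitely presented functors $\mathcal T^{\mathrm{op}}\to\mathrm{Ab}$, and let $H:\mathcal T\to\mathrm A(\mathcal T)$ be the Yoneda embedding. The following facts hold without any generation hypothesis [N1, Chapter 5; K3, Appendix A].

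- $\mathrm A(\mathcal T)$ is abelian, with coproducts and enough injectives. Its injectives are the objects $H(t)$, up to isomorphism.
- $H$ is homological and preserves coproducts. Every object is the cokernel of some $H(f)$.
- A cohomological functor on $\mathcal T$ sending coproducts to products extends along $H$ to an exact functor sending coproducts to products.

A set $\mathcal S$ of objects, closed under $\Sigma^{\pm1}$, *perfectly generates* $\mathcal T$ if:

- **(G1)** $\mathcal T(S,t)=0$ for all $S\in\mathcal S$ implies $t=0$;
- **(G2)** the maps $f$ for which $\mathcal T(S,f)$ is surjective for all $S\in\mathcal S$ are closed under countable coproducts.

Every well generated category has such a set [K1, Theorem A]. So the next statement includes [M, Theorem 2.5 and Corollary 2.6].

**Corollary 3** (Neeman [N1], Krause [K2]). *If $\mathcal T$ is perfectly generated, every exact functor $\mathrm A(\mathcal T)^{\mathrm{op}}\to\mathrm{Ab}$ sending coproducts to products is representable. So is every cohomological functor $\mathcal T^{\mathrm{op}}\to\mathrm{Ab}$ sending coproducts to products.*

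Unlike the deduction in [M], the one below needs no theory of $\lambda$-compact objects. I do not claim that it improves on Krause's direct proof of this corollary. The tower and the invertibility of $1-s$ come from [C] and [M2, §2].

*Proof.* Put $u=\coprod_{S\in\mathcal S}S$. Let $\mathcal C\subseteq\mathrm A(\mathcal T)$ be an $\aleph_1$-closed subcategory containing all copowers of $H(u)$. By Theorem 2 and the facts above, it suffices to show that
$$\mathcal W=\{t\in\mathcal T\mid H(\Sigma^nt)\in\mathcal C\text{ for all }n\in\mathbb Z\}$$
is all of $\mathcal T$.

The long exact sequence shows that $\mathcal W$ is a triangulated subcategory. It contains all copowers of $u$ and is closed under countable coproducts. Call a map an *equivalence* if its cone lies in $\mathcal W$. Equivalences are closed under countable coproducts, and they satisfy two-out-of-three by the octahedral axiom.

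Given $t\in\mathcal T$, put $y_0=t$ and complete the evaluation maps $\pi_n$ to triangles
$$u^{(\mathcal T(u,y_n))}\xrightarrow{\ \pi_n\ }y_n\xrightarrow{\ g_n\ }y_{n+1}\longrightarrow\Sigma u^{(\mathcal T(u,y_n))}.$$
The composites $t\to y_n$ are equivalences. So is their coproduct $c:t^{(\mathbb N)}\to\coprod_n y_n$.

Let $s$ be the shift on $\coprod_n y_n$ induced by the $g_n$, and let $s'$ be the shift on $t^{(\mathbb N)}$. Since $s\circ\coprod_n\pi_n=0$, condition (G2) gives $\mathcal T(S,s)=0$ for all $S\in\mathcal S$. By (G1), $1-s$ is invertible. The identity $c(1-s')=(1-s)c$ now shows that $1-s'$ is an equivalence. But $1-s'$ is a split monomorphism with cokernel $t$. Hence $t\in\mathcal W$. ∎

## 5. A remark on the original argument

Lemma 1.3 of [M] makes the following assertion. If $\mathcal A$ is quasi-locally presentable and abelian, and $F$ sends colimits to limits, then for each $\kappa$ there is $\lambda\ge\kappa$ such that
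$$F(A)\cong\operatorname*{colim}_{(X,x)\in\mathcal A_\lambda^\lambda/F}\mathcal A(A,X)\qquad\text{for all }A\in\mathcal A_\kappa. \tag{$*$}$$
The proof there checks essential uniqueness of factorizations only for maps into one particular object, called $C_0$. The assertion fails in general.

Fix a field $k$. Take the quiver with a vertex $0$ and, for each regular cardinal $\mu$, a vertex $\mu$ with $\mu$ arrows $\mu\to0$. Let $\mathcal A_\lambda$ consist of the representations $M$ over $k$ with $M_\mu=0$ for $\mu>\lambda$. Then $\mathcal A=\bigcup_\lambda\mathcal A_\lambda$ is abelian and quasi-locally presentable, with $R_\lambda$ replacing $M_\mu$ by zero for $\mu>\lambda$. Let $S_v$ be the simple representation at the vertex $v$. The functor
$$F(M)=\operatorname{Hom}_k\Big(\bigoplus_{\mu\ne0}M_\mu,\,k\Big)=\prod_{\mu\ne0}\mathcal A(M,S_\mu)$$
is exact and sends coproducts to products.

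Given $\lambda\ge\kappa$, let $Q\in\mathcal A_\lambda^\lambda$ represent $M\mapsto M_\lambda$. Thus $Q_\lambda=k$, $Q_0=k^{(\lambda)}$, and the $i$-th arrow sends $1$ to the $i$-th basis vector. There is an exact sequence
$$0\to S_0^{(\lambda)}\xrightarrow{\ f\ }Q\xrightarrow{\ q\ }S_\lambda\to0,$$
and we regard $q$ as an element of $F(Q)$.

The object $A=S_0^{(\lambda)}$ lies in $\mathcal A_\kappa$ and has $F(A)=0$. The category $\mathcal A_\lambda^\lambda/F$ has finite colimits, so it is filtered. If $(*)$ held, there would therefore be a map $g:(Q,q)\to(X,x)$ in it with $gf=0$. Write $g=hq$. The component $x_\lambda:X\to S_\lambda$ of $x$ satisfies $x_\lambda hq=q$, so $x_\lambda h=1$. Thus $S_\lambda$ would be a retract of $X$, hence $\lambda$-presentable in $\mathcal A_\lambda$.

However, $S_\lambda$ is the $\lambda$-filtered colimit of the objects $Q/S_0^{(\alpha)}$ for $\alpha<\lambda$. It has no nonzero map to any of them, since the $\alpha$-th arrow acts injectively in $Q/S_0^{(\alpha)}$. So $(*)$ fails for every $\lambda\ge\kappa$.

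This category is not weakly generated, so the example does not conflict with Theorem 1.
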